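\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\boV}{\mathcal{V}}
\newcommand{\sumodd}{\sum_{\substack{0<n<p\\ n\ \mathrm{odd}}}}
\DeclareMathOperator{\Sign}{Sign}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theoremstar}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Signatures in TQFT: a short proof]{Signatures in TQFT: a short proof of the genus 2 asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
March\'e and Masbaum proved that the normalized signature $\frac1{p^2}\sigma_2(\frac qp)$ of the $\SU_2$-TQFT in genus $2$ tends to $\frac{16}{\pi^3}\sum_{n\ \mathrm{odd}}\frac1{n^3\sin(n\pi\theta)}$ along the convergents of almost every $\theta\in[0,1]$. We give a short proof, which uses one telescoping sum, the discrete sine transform and dominated convergence. It applies to every irrational $\theta$ at which the series converges absolutely.
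\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $0<q<p$ be coprime odd integers. At the root of unity $\zeta=e^{i\pi q/p}$, the $\SU_2$-TQFT assigns a Hermitian vector space $\boV_p(S_g)$ to the closed surface of genus $g$. Its dimension is independent of $q$, but its signature $\sigma_g(\frac qp)$ in general is not. The problem of computing these signatures goes back to \cite[Remark~4.12]{BHMV}. Deroin and March\'e \cite{DM} described them by a Frobenius algebra, which March\'e \cite{Ma} then related to two-bridge knots.

The dependence on $q$ first appears in genus $2$, where
\begin{equation}\label{def}
\sigma_2({\textstyle\frac qp})=\sum_{(j,k,\ell)\in\Delta_p}\epsilon_j\epsilon_k\epsilon_\ell,
\qquad \epsilon_j=\Sign\sin(\pi jq/p).
\end{equation}
Here $\Delta_p$ consists of the integer triples $0<j,k,\ell<p$ such that
$$|j-k|<\ell<j+k,\qquad j+k+\ell<2p,\qquad j+k+\ell\ \text{is odd}.$$
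We use the convention $\Sign 0=0$. For $0<j<p$ one has $\epsilon_j=(-1)^{\lfloor jq/p\rfloor}$. When $p$ or $q$ is even, we take \eqref{def} as the definition of $\sigma_2(\frac qp)$. The slightly different convention of \cite{MM} is covered as well, see Remark~\ref{parity}.

This paper gives a new proof of the following result.

\begin{Theoremstar}[March\'e--Masbaum {\cite[Theorem~4.1]{MM}}]
The continued fraction convergents $q_k/p_k$ of almost every irrational $\theta\in[0,1]$ satisfy
$$\lim_{k\to\infty}\frac{\sigma_2(q_k/p_k)}{p_k^2}=\Lambda(\theta),
\quad\text{where}\quad
\Lambda(\theta)=\frac{16}{\pi^3}\sum_{n\ge1,\ \mathrm{odd}}\frac1{n^3\sin(n\pi\theta)}.$$
\end{Theoremstar}

The proof in \cite{MM}, the only one we know of, works when $\theta$ has irrationality exponent $\mu(\theta)<3$. It begins with a finite Fourier expansion of all three signs in \eqref{def}. The resulting triple sum is evaluated in three cases, using Brion's formula and a series of computations with rational functions. A further trigonometric identity, due to Murakami \cite{Mu}, reduces the answer to Formula \eqref{trig} below. The limit is then obtained by comparison with an auxiliary sum and a Diophantine estimate of the error.

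We keep from \cite{MM} the idea of a finite Fourier expansion, and we also pass through \eqref{trig}. But in Section~\ref{sectrig} we expand only one sign, and in sines only. The sum over $\ell$ then telescopes, the sums over $j$ and $k$ separate, and \eqref{trig} comes out directly. The underlying mechanism is Verlinde's diagonalization of the fusion rules \cite{Ve}, although no knowledge of it is required. In Section~\ref{seclim}, a single inequality shows that the terms of \eqref{trig}, divided by $p^2$, are dominated by a constant times those of $\Lambda(\theta)$ in absolute value. There is thus no error term to estimate, and absolute convergence of $\Lambda(\theta)$ is the only hypothesis needed.

Section~\ref{secother} is not part of the proof. There we apply the same argument to sequences of the kind studied by March\'e and Yoon \cite{MY}, and answer a question of \cite{MM}.

\section{The signature as a sum of signs}\label{secsigns}

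Formula \eqref{def} is \cite[Lemma~2.3]{MM}. For completeness we read it off from the standard basis of $\boV_p(S_2)$; this is the only place where TQFT is used. Let $p$ and $q$ be odd and put $[m]=\sin(\pi mq/p)/\sin(\pi q/p)$. Normalize the Hermitian form $h$ so that the vector of the empty handlebody has norm $1$, which agrees with the sign convention of \cite{MM}.

For the theta graph, \cite[Theorem~4.11]{BHMV} states that $\boV_p(S_2)$, denoted there by $V_{2p}(S_2)$, has an orthogonal basis $(u_{jk\ell})$ indexed by $\Delta_p$, with
$$h(u_{jk\ell},u_{jk\ell})=\frac{\Theta_{jk\ell}^2}{(-1)^{j-1}[j]\cdot(-1)^{k-1}[k]\cdot(-1)^{\ell-1}[\ell]}.$$
Here $\Theta_{jk\ell}$ is the evaluation of the theta graph with colors $j-1,k-1,\ell-1$. Up to sign it is a quotient of products of numbers $[m]$ with $0<m<p$, so it is real and non-zero. Since $j+k+\ell$ is odd and $\Sign[m]=\epsilon_m$, the sign of $h(u_{jk\ell},u_{jk\ell})$ is $\epsilon_j\epsilon_k\epsilon_\ell$. This gives \eqref{def}.

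\section{The trigonometric formula}\label{sectrig}

For odd $p$ and $q$, the next statement is Murakami's form \cite[Proposition~7.1]{Mu} of \cite[Theorem~3.1]{MM}. Parity plays no role in our proof.

\begin{Theorem}\label{thmtrig}
For all coprime integers $0<q<p$,
\begin{equation}\label{trig}
\sigma_2({\textstyle\frac qp})=\frac2p\sumodd\frac{\cot^3(\pi n/2p)}{\sin(\pi nq/p)}.
\end{equation}
\end{Theorem}

\begin{proof}
For positive integers $j,k$, let $I(j,k)=\{|j-k|+1,|j-k|+3,\ldots,j+k-1\}$. Summing $2\sin(x)\sin(\ell x)=\cos((\ell-1)x)-\cos((\ell+1)x)$ over this set gives the Clebsch--Gordan identity
\begin{equation}\label{CG}
\sum_{\ell\in I(j,k)}\sin(\ell x)=\frac{\sin(jx)\sin(kx)}{\sin x}\qquad(\sin x\ne0).
\end{equation}

\medskip
{\bf I. The condition $j+k+\ell<2p$ can be dropped.}
Fix $0<j,k<p$. Then $(j,k,\ell)\in\Delta_p$ if and only if $\ell\in I(j,k)$ and $\ell<2p-j-k$, since these two conditions imply $0<\ell<p$. As $|j-k|<2p-j-k$, the remaining elements of $I(j,k)$ are exactly the integers $\ell$ with $2p-j-k<\ell<j+k$ and $j+k+\ell$ odd. The reflection $\ell\mapsto 2p-\ell$ permutes them, and $\epsilon_{2p-\ell}=-\epsilon_\ell$, so their signs add up to zero. Hence
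\begin{equation}\label{unfold}
\sigma_2({\textstyle\frac qp})=\sum_{j,k=1}^{p-1}\epsilon_j\epsilon_k\sum_{\ell\in I(j,k)}\epsilon_\ell.
\end{equation}

\medskip
{\bf II. The sine transform of the signs.}
For $0<n<p$, Identity \eqref{CG} with $(j,k,x)=(p,p-1,\frac{\pi n}{2p})$ gives
$$c_n:=\sum_{r=1}^{p-1}\sin(\pi nr/p)=
\begin{cases}\cot(\pi n/2p)&\text{if $n$ is odd,}\\ 0&\text{if $n$ is even.}\end{cases}$$
Let $w(r)=\Sign\sin(\pi r/p)$, so that $\epsilon_j=w(qj)$. Recall the orthogonality relations $\frac2p\sum_{n=1}^{p-1}\sin(\pi nr/p)\sin(\pi ns/p)=\delta_{rs}$ for $0<r,s<p$. Summing them over $s$ gives $w(r)=\frac2p\sum_{n=1}^{p-1}c_n\sin(\pi nr/p)$ for $0<r<p$. This extends to all $r\in\Z$, because both sides are odd and $2p$-periodic. Taking $r=q\ell$ and writing $x_n=\pi nq/p$, we obtain
\begin{equation}\label{expand}
\epsilon_\ell=\frac2p\sumodd c_n\sin(\ell x_n)\qquad(\ell\in\Z).
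\end{equation}
For odd $n$, the function $r\mapsto w(r)\sin(\pi nr/p)$ has period $p$, since both factors change sign under $r\mapsto r+p$. As multiplication by $q$ permutes the non-zero residues modulo $p$, it follows that
\begin{equation}\label{coeff}
\sum_{j=1}^{p-1}\epsilon_j\sin(jx_n)=\sum_{r=1}^{p-1}w(r)\sin(\pi nr/p)=c_n\qquad(n\text{ odd}).
\end{equation}

\medskip
{\bf III. Conclusion.}
Insert \eqref{expand} in \eqref{unfold} and sum over $\ell$ with \eqref{CG}, noting that $\sin x_n\neq0$ for $0<n<p$. By \eqref{coeff}, the result is
\[
\sigma_2({\textstyle\frac qp})
=\frac2p\sumodd\frac{c_n}{\sin x_n}\Bigl(\sum_{j=1}^{p-1}\epsilon_j\sin(jx_n)\Bigr)^2
=\frac2p\sumodd\frac{c_n^3}{\sin x_n}.\qedhere
\]
\end{proof}

\begin{Remark}
Step I is the Kac--Walton reflection rule for $\SU_2$, see \cite{Wa}. Together with \eqref{CG}, it expresses Verlinde's observation \cite{Ve} that the trilinear form defined by $\Delta_p$ is diagonal in the basis of sines. The function expanded in \cite{MM} is $(-1)^{\lfloor r/p\rfloor}$. It differs from $w(r)$ only at multiples of $p$, which do not occur in \eqref{def}. However it is not odd, so its expansion also contains cosines, whose contributions must cancel in the end. Using $w$ removes them from the start.
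\end{Remark}

\section{The limit along convergents}\label{seclim}

We now prove the theorem of the introduction in a more precise form.

\begin{Theorem}\label{main}
Let $\theta\in[0,1]$ be irrational, with convergents $q_k/p_k$. If the series $\Lambda(\theta)$ converges absolutely, then
$$\lim_{k\to\infty}\frac{\sigma_2(q_k/p_k)}{p_k^2}=\Lambda(\theta).$$
The hypothesis holds for almost all $\theta$, and for every $\theta$ with $\mu(\theta)<3$.
\end{Theorem}

Recall that $\mu(\theta)$ is the infimum of the numbers $\nu$ for which there is $c>0$ with $|\theta-\frac mn|\ge cn^{-\nu}$ for all integers $m$ and $n\ge1$. About the convergents, we use only that $p_k\to\infty$ and that, for $k\ge2$, the integers $0<q_k<p_k$ are coprime and satisfy $|\theta-q_k/p_k|<1/p_k^2$; see \cite{Kh}.

\begin{proof}
Write $q/p$ for $q_k/p_k$. By Theorem~\ref{thmtrig}, we have $\sigma_2(\frac qp)/p^2=\sum_{n\ge1,\ \mathrm{odd}}t_n$, where
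\begin{equation}\label{tn}
t_n=\Bigl(\frac1p\cot\frac{\pi n}{2p}\Bigr)^3\frac{2}{\sin(\pi nq/p)}\quad\text{for }n<p,
\qquad t_n=0\quad\text{for }n\ge p.
\end{equation}
For fixed $n$, the term $t_n$ tends to $16/(\pi^3n^3\sin(n\pi\theta))$ as $k\to\infty$. For $0<n<p$ we have $|n\pi\theta-\pi nq/p|<\pi/p$ and $|\sin(\pi nq/p)|\ge\sin(\pi/p)\ge2/p$, and so
$$|\sin(n\pi\theta)|\le|\sin(\pi nq/p)|+\frac\pi p\le3\,|\sin(\pi nq/p)|.$$
Since $0<\cot x<1/x$ for $0<x<\pi/2$, this gives the bound
$$|t_n|\le3\cdot\frac{16}{\pi^3n^3|\sin(n\pi\theta)|},$$
which is independent of $k$. The first assertion follows by dominated convergence.

For the second, let $\|x\|$ be the distance from $x$ to $\Z$, so that $|\sin(n\pi\theta)|\ge2\|n\theta\|$. The series therefore converges absolutely if, for some $\tau<2$, one has $\|n\theta\|\ge n^{-\tau}$ for all large $n$. This holds by definition when $\mu(\theta)<3$. It holds almost everywhere with $\tau=3/2$ by the Borel--Cantelli lemma, because the set $\{\theta\in[0,1]:\|n\theta\|<n^{-3/2}\}$ has measure at most $2n^{-3/2}$.
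\end{proof}

\begin{Remark}\label{parity}
When $p$ or $q$ is even, $\sigma_2(\frac qp)$ is defined in \cite{MM} as the right hand side of \eqref{trig} restricted to $n\le p-2$. For odd $p$ this is our $\sigma_2(\frac qp)$. For even $p$ it amounts to replacing $t_{p-1}$ by $0$, which affects neither the termwise limits nor the bound on $|t_n|$. So Theorem~\ref{main} holds with either convention.
\end{Remark}

\section{Other sequences of fractions}\label{secother}

March\'e and Masbaum ask in \cite[Question~4.2]{MM} whether their theorem extends to all sequences of fractions with odd numerator and denominator that tend to $\theta$. It does not.

\begin{Proposition}
Every $\theta\in[0,1]$ is the limit of a sequence of fractions $q/p$, with $0<q<p$ odd and coprime, along which $\sigma_2(\frac qp)/p^2\to+\infty$.
\end{Proposition}

\begin{proof}
Fix coprime integers $0<a<b$ with $a$ even and $b$ odd. The equation $bq-ap=1$ has solutions with $p$ odd and arbitrarily large, and $q$ is then odd too. Let $p\to\infty$ through these solutions, so that $q/p\to a/b$.

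The terms \eqref{tn} satisfy $|t_n|/p\le8/(\pi n)^3$, again because $|\sin(\pi nq/p)|\ge2/p$ for $0<n<p$. If $b$ does not divide $n$, then $t_n/p\to0$. If $n=mb$, then $\sin(\pi nq/p)=\sin(\pi m/p)$ and $t_n/p\to16/(\pi^4b^3m^4)$. Dominated convergence gives
\begin{equation}\label{cusp}
\frac{\sigma_2(q/p)}{p^3}\longrightarrow\frac{16}{\pi^4b^3}\sum_{m\ge1,\ \mathrm{odd}}\frac1{m^4}=\frac1{6b^3}.
\end{equation}
Thus $\sigma_2(\frac qp)/p^2$ takes arbitrarily large positive values in every neighborhood of $a/b$. The fractions $a/b$ are dense in $[0,1]$, and the proposition follows.
\end{proof}

Limits of the type \eqref{cusp} were obtained in every genus $g\ge2$ by March\'e and Yoon \cite{MY}, by another method and under a technical hypothesis.

\begin{thebibliography}{BHMV}

\bibitem[BHMV]{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

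\bibitem[DM]{DM} B. Deroin and J. March\'e, \emph{Toledo invariants of topological quantum field theories}, arXiv:2207.09952.

\bibitem[Kh]{Kh} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem[Ma]{Ma} J. March\'e, \emph{Signatures of TQFTs and trace fields of two-bridge knots}, arXiv:2309.03656.

\bibitem[MM]{MM} J. March\'e and G. Masbaum, \emph{Signatures in TQFT: Asymptotics and Modularity}, arXiv:2512.13450, version of February 21, 2026.

\bibitem[MY]{MY} J. March\'e and S. Yoon, \emph{Reidemeister torsion of two-bridge knots and signatures of TQFT}, arXiv:2511.13129.

\bibitem[Mu]{Mu} Y. Murakami, \emph{Quantum modularity of signatures in TQFT and generalized Dedekind sums}, arXiv:2602.16159.

\bibitem[Ve]{Ve} E. Verlinde, \emph{Fusion rules and modular transformations in 2D conformal field theory}, Nuclear Phys. B \textbf{300} (1988), 360--376.

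\bibitem[Wa]{Wa} M. A. Walton, \emph{Fusion rules in Wess--Zumino--Witten models}, Nuclear Phys. B \textbf{340} (1990), 777--790.

\end{thebibliography}

\end{document}
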